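\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\leb}{Leb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{L_2^{\uparrow}}

\title{Coalescing-fragmentating Wasserstein dynamics:\\ a splitting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Konarovskyi's existence theorems for the coalescing-fragmentating Wasserstein dynamics, a system of sticky-reflected diffusion particles with masses. The process is a limit of finitely many coalescing Brownian particles that are pushed apart at deterministic times. One application of It\^o's formula to the gap between two neighbours gives both the compactness of this scheme and the convergence of its discontinuous coefficients. A supermartingale argument then shows that every solution with bounded data consists of continuous particle trajectories. The H\"older continuity assumed in the original theorem is not needed.
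\end{abstract}

\section{Introduction}

In~\cite{K23}, Konarovskyi constructed the \emph{coalescing-fragmentating Wasserstein dynamics} (CFWD), a continuum of ordered particles on the line that carry mass, stick together and split again. It is a counterpart with masses of the Howitt--Warren flow~\cite{HW}. Its reversible version had been obtained by Konarovskyi and von Renesse~\cite{KvR} for initial states outside an exceptional set. To our knowledge, \cite{K23} contains the only existence proof for a prescribed initial state and a general interaction potential. That proof is long for four reasons:
\begin{itemize}
\item the approximating finite systems are already sticky, and their existence is taken from the Dirichlet form construction of~\cite{KvR};
\item tightness rests on moments of inverse masses, with separate arguments for inner and outer particles, the latter using Girsanov's theorem and a time change;
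\item the limit is identified through weak convergence of operator-valued processes;
\item individual particles come from a second tightness argument, in a Skorohod space, which needs H\"older continuous data.
\end{itemize}
The proof given here avoids all four steps and yields stronger statements. It uses no result from~\cite{K23} or~\cite{KvR}.

\subsection{Description of the model and formulation of the main results}

Particle $u\in[0,1]$ starts at $g(u)$, has interaction potential $\xi(u)$, and is at $X(u,t)$ at time $t$. Its cluster and its mass are
\[
\pi_X(u,t)=\{v:\ X(v,t)=X(u,t)\},\qquad m_X(u,t)=\leb\pi_X(u,t).
\]
A cluster diffuses at a rate inverse to its mass. Each particle drifts by the excess of its potential over the mean potential of its cluster. As in~\cite{K23}, the Skorohod space $D([0,1],E)$ consists of the c\`adl\`ag functions $[0,1]\to E$ that are continuous at $1$, and $(\F^X_t)$ is the usual augmentation of the filtration generated by $X$.

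\begin{theorem}\label{thm:particles}
Let $g,\xi\in D([0,1],\R)$ be non-decreasing. There is a random element $X$ of $D([0,1],C[0,\infty))$ with the following properties:
\begin{enumerate}
\item[$(R1)$] $X(u,0)=g(u)$ for all $u\in[0,1]$;
\item[$(R2)$] $X(u,t)\le X(v,t)$ for all $u<v$ and $t\ge0$;
\item[$(R3)$] the process
\[
M^X(u,t)=X(u,t)-g(u)-\int_0^t\Big(\xi(u)-\frac1{m_X(u,s)}\int_{\pi_X(u,s)}\xi(v)\,dv\Big)ds
\]
is a continuous local $(\F_t^X)$-martingale for $u\in[0,1]$, and a square-integrable martingale for $u\in(0,1)$;
\item[$(R4)$] for all $u,v\in[0,1]$,
\[
[M^X(u,\cdot),M^X(v,\cdot)]_t=\int_0^t\frac{\I_{\{X(u,s)=X(v,s)\}}}{m_X(u,s)}\,ds,\quad t\ge0.
\]
\end{enumerate}
\end{theorem}

Here $1/0=\infty$, so $(R4)$ with $u=v$ forces $m_X(u,s)>0$ for almost all $s$. Theorem~1.1 of~\cite{K23} is this statement for piecewise $(\frac12+\eps)$-H\"older continuous $g$ and $\xi$. It is suggested there that this assumption should be removable.

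Let $L_p^{\uparrow}$ be the set of non-decreasing elements of $L_p=L_p(0,1)$, and let $\pr_f$ be the orthogonal projection in $L_2$ onto the $\sigma(f)$-measurable functions. The particle system corresponds to the equation
\begin{equation}\label{eq:sde}
dX_t=\pr_{X_t}dW_t+(\xi-\pr_{X_t}\xi)\,dt,\qquad X_0=g,
\end{equation}
in $\Li$, where $W$ is a cylindrical Wiener process. Weak solutions are defined in Definition~\ref{def:weak}.

\begin{theorem}\label{thm:sde}
\begin{enumerate}
\item[(i)] If $p>2$ and $g,\xi\in L_p^{\uparrow}$, then \eqref{eq:sde} has a weak solution.
\item[(ii)] Let $g,\xi\in D([0,1],\R)$ be non-decreasing. Let $X$ be a continuous $\Li$-valued process and $Y$ a random element of $D([0,1],C[0,\infty))$. Suppose that, for each $t$, $\E\|X_t\|_{L_2}^2<\infty$ and $X_t=Y(\cdot,t)$ in $L_2$ a.s. Then $Y$ satisfies $(R1)$--$(R4)$ if and only if $X$ is a weak solution to~\eqref{eq:sde}.
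\item[(iii)] For $g,\xi$ as in (ii), every weak solution $X$ has a version $Y$ as in (ii).
\end{enumerate}
\end{theorem}

Parts (i) and (ii) contain Theorem~1.3 of~\cite{K23}, where $\xi$ is bounded throughout. Part (iii) appears to be new. Theorem~\ref{thm:particles} follows at once from (i), (iii) and (ii). We do not address uniqueness.

The idea is to write the equation as $dX_t=\pr_{X_t}(dW_t-\xi\,dt)+\xi\,dt$ and to apply the last term only at the times $i2^{-n}$. In between, clusters merely coalesce, so the approximation is explicit. If two neighbouring clusters are separated at the label $u$, their masses are at most $u$ and $1-u$. Their gap therefore diffuses at rate at least $1/(u(1-u))$, and this bounds the time it spends in $(0,\eps)$. Summing over $u$, we find that there are few clusters, which gives compactness, and that small gaps are rare. In the absence of small gaps $\pr_f$ depends continuously on $f$, which identifies the limit.

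Several ingredients have predecessors. From~\cite{K23} we take the monotonicity of $\pr_f$ with the resulting supermartingales, the negative covariation of adjacent increments, and the recovery of particles from local averages. The second bound in Lemma~\ref{lem:gap} is of the same type as \cite[Proposition~A.1]{K23} and \cite[Lemma~4.1]{K17}. For $\xi=0$ the process was constructed in~\cite{K17}, and by smoothing the interaction in~\cite{Marx}. In that case a regular version on the open interval of labels is obtained in~\cite{K17} from the finiteness of the number of clusters at all positive times, which fails for general $\xi$~\cite{K21}. Splitting schemes for coalescing flows with a spatial drift are studied in~\cite{DV,V}, and sticky Brownian motion appears as a limit of jump processes in~\cite{HL}. Handling discontinuous coefficients by occupation estimates is a classical method~\cite{Kr}. The sum over close pairs in Section~\ref{sub:skorohod} is reminiscent of the weak atomic topology of Ethier and Kurtz~\cite{EK94}.

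\subsection{Preliminaries and notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L_2$, and $(e_j)_{j\ge1}$ for the Haar basis. An element $f\in\Li$ is identified with its right-continuous version, and $f(0)=f(0+)$, $f(1)=f(1-)$. Let $\pi_f(u)=\{v:f(v)=f(u)\}$ and $m_f(u)=\leb\pi_f(u)$, and put $k_f^u=\I_{\pi_f(u)}/m_f(u)$ when $m_f(u)>0$. The number of values of $f$ on $(0,1)$ is $\#f$, and $f$ is a \emph{step function} if $\#f<\infty$. We use four elementary facts, checked in the appendix.
\begin{enumerate}
\item[(P1)] $(\pr_fh)(u)$ equals $(k_f^u,h)$ if $m_f(u)>0$, and $h(u)$ otherwise. In particular, $\pr_f$ maps $\Li$ into $\Li$, and $f\mapsto\pr_fh$ is Borel measurable.
\item[(P2)] $\sum_j\|\pr_fe_j\|^2=\#f$.
\item[(M1)] A non-negative continuous local supermartingale $Z$ with non-random $Z_0$ satisfies $\p\{\sup_tZ_t>\lambda\}\le Z_0/\lambda$.
\item[(M2)] If continuous local martingales $N^i$ with $N^i_0=0$ converge to $N$ uniformly on $[0,T]$ in probability, then $N$ is a continuous local martingale and $[N^i-N]_T\to0$ in probability.
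\end{enumerate}
Beyond these we need only textbook tools~\cite{EK86,Kal}: It\^o's formula, the Doob and Burkholder--Davis--Gundy inequalities, Kolmogorov's tightness criterion, and the theorems of Prokhorov and Skorohod.

\begin{definition}\label{def:weak}
A continuous $\Li$-valued process $X$ is a \emph{weak solution} to~\eqref{eq:sde} if $X_0=g$, $\E\|X_t\|^2<\infty$ for all $t$, and the process
\[
M_t=X_t-g-\int_0^t(\xi-\pr_{X_s}\xi)\,ds
\]
has the following property: for each $h\in L_2$, $(M_t,h)$ is an $(\F^X_t)$-martingale with quadratic variation $\int_0^t\|\pr_{X_s}h\|^2ds$.
\end{definition}

By polarization, $M$ is then a square-integrable $L_2$-valued martingale with quadratic variation $\int_0^t\pr_{X_s}ds$. So this is the notion used in~\cite{K23}.

\subsection{Organisation of the paper}

Section~\ref{sec:est} defines the scheme and proves the only estimate it requires. Section~\ref{sec:tight} extracts a limit. Section~\ref{sec:constr} shows that the limit solves~\eqref{eq:sde} and then passes from solutions to particles and back.

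\section{A priori estimates}\label{sec:est}

\subsection{The occupation time of a gap}

\begin{lemma}\label{lem:gap}
Let $Z_t=z+N_t-A_t+K_t$, $t\in[0,T]$, be non-negative. Here $z$ is a constant, $N$ is a continuous local martingale, $A$ is continuous, adapted and non-decreasing, $K$ is non-random, right-continuous and non-decreasing, and $N_0=A_0=K_0=0$. Suppose that $d[N]_t\ge\theta^{-2}\I_{\{Z_t>0\}}dt$ for a constant $\theta>0$, and let $a\ge z+K_T$. Then, for every $\eps>0$,
\[
\E\int_0^T\I_{\{0<Z_t<\eps\}}dt\le6\eps\theta^2a,\qquad
\E\int_0^T\I_{\{Z_t>0\}}dt\le(6+T)\theta a.
\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=\eps(1-e^{-x/\eps})$. For $x\ge0$ we have $0\le\varphi(x)\le x$ and $0\le\varphi'(x)\le1$. Hence $A$ can only decrease $\varphi(Z)$, while $K$, including its jumps, increases it by at most $K_T$. It\^o's formula gives
\[
0\le\varphi(Z_t)\le a+\int_0^t\varphi'(Z_{s-})\,dN_s-\frac1{2\eps}\int_0^te^{-Z_s/\eps}\,d[N]_s.
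\]
The stochastic integral is thus a local martingale bounded below by $-a$, so its mean is at most $0$. Therefore $\E\int_0^Te^{-Z_s/\eps}d[N]_s\le2\eps a$. The first bound follows because $2e<6$.

In the same way, $0\le Z_t\le a+N_t$ gives $\E Z_t\le a$, so $\E\int_0^T\I_{\{Z_t\ge\eps\}}dt\le Ta/\eps$. Add this to the first bound and take $\eps=1/\theta$.
\end{proof}

\subsection{A finite particle system}

Fix $p>2$ and $g,\xi\in L_p^{\uparrow}$. Let $H_n\subset L_2$ be the space of functions that are constant on the dyadic intervals of length $2^{-n}$, and let $g_n,\xi_n$ be the orthogonal projections of $g,\xi$ onto $H_n$. They are non-decreasing and converge to $g,\xi$ in $L_2$. By Jensen's inequality, this projection does not increase $L_2$- or $L_p$-norms. Let $W^n$ be a standard Brownian motion in the Euclidean space $H_n$.

We define a right-continuous process $X^n$ in $H_n\cap\Li$, starting from $g_n$. Given its state $f$ at a stopping time $\tau$, put
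\[
X^n_t=f+\pr_f\big(W^n_t-W^n_\tau-(t-\tau)\xi_n\big)
\]
until two clusters of $f$ collide or $t$ reaches the next multiple of $2^{-n}$. Before that moment $X_t^n$ has the same clusters as $f$. At that moment restart from the state reached, first adding $2^{-n}\xi_n$ if the time is a multiple of $2^{-n}$. Each collision lowers the number of clusters, so there are finitely many restarts in bounded time. With $\kappa_n(t)=2^{-n}\lfloor2^nt\rfloor$ we obtain
\begin{equation}\label{eq:scheme}
X^n_t=g_n+M^n_t-\int_0^t\pr_{X^n_s}\xi_n\,ds+\kappa_n(t)\xi_n,\qquad M^n_t=\int_0^t\pr_{X^n_s}dW^n_s.
\end{equation}
Since the range of $\pr_{X_s^n}$ lies in $H_n$,
\begin{equation}\label{eq:qv}
[(M^n,h)]_t=\int_0^t\|\pr_{X^n_s}h\|^2ds\quad\text{for all } h\in L_2.
\end{equation}

Let $\Gamma_\eps$ be the set of $f\in\Li$ any two distinct values of which differ by at least $\eps$.

\begin{proposition}\label{prop:est}
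For each $T>0$ there is a constant $C$ such that, for all $n$ and $\eps>0$,
\[
\E\int_0^T\#X^n_t\,dt\le C,\qquad \E\int_0^T\I_{\{X^n_t\notin\Gamma_\eps\}}dt\le C\eps.
\]
\end{proposition}

\begin{proof}
Fix $u=i2^{-n}\in(0,1)$. For $f\in H_n$ write $\Delta_uf=f(u)-f(u-)$, and consider the gap $Z^u_t=\Delta_uX^n_t\ge0$. By~\eqref{eq:scheme} it has the form required in Lemma~\ref{lem:gap}, with $K_t=\kappa_n(t)\Delta_u\xi_n$ and $A_t=\int_0^t\Delta_u(\pr_{X^n_s}\xi_n)ds$. The process $A$ is non-decreasing by (P1).

When $Z^u_t>0$, the two clusters adjacent to $u$ are distinct and have masses $m_-\le u$ and $m_+\le1-u$. By~\eqref{eq:qv} and (P1), the quadratic variation of $\Delta_uM^n$ then grows at rate
\[
\frac1{m_-}+\frac1{m_+}\ge\frac1{u(1-u)}.
\]
So the lemma applies with $\theta=\theta(u):=\sqrt{u(1-u)}$ and $a=\Delta_uF_n$, where $F_n=g_n+T\xi_n$.

Let $q=p/(p-1)<2$, so that $\theta'\in L_q$. Summation by parts and H\"older's inequality give
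\[
\sum_u\theta(u)\Delta_uF_n=-\int_0^1F_n(v)\theta'(v)\,dv\le\|g+T\xi\|_{L_p}\|\theta'\|_{L_q}.
\]
Now $\#X^n_t=1+\sum_u\I_{\{Z^u_t>0\}}$, and $X^n_t\notin\Gamma_\eps$ only if $0<Z^u_t<\eps$ for some $u$. Since $\theta^2\le\theta$, both claims follow by summing the bounds of Lemma~\ref{lem:gap} over $u$.
\end{proof}

\section{Tightness}\label{sec:tight}

We remove the jumps of $X^n$ by setting
\begin{equation}\label{eq:tilde}
\tilde X^n_t:=X^n_t+(t-\kappa_n(t))\xi_n=g_n+M^n_t+\int_0^tb^n_s\,ds,\qquad b_s^n=\xi_n-\pr_{X^n_s}\xi_n.
\end{equation}
Note that $\|b^n_s\|\le\|\xi\|$ and $\|\tilde X^n_t-X^n_t\|\le2^{-n}\|\xi\|$. Both $X^n$ and $M^n$ are adapted functionals of $\tilde X^n$. Hence the martingale property of $M^n$, formula~\eqref{eq:qv} and Proposition~\ref{prop:est} hold for any copy of $\tilde X^n$ in its own filtration.

\begin{proposition}\label{prop:tight}
Along a subsequence, the processes $\tilde X^n$ can be realized on one probability space together with a continuous $\Li$-valued process $X$ such that $X_0=g$, $\E\|X_t\|^2<\infty$ for all $t$, and almost surely
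\begin{enumerate}
\item[(a)] $(\tilde X^n,e_j)\to(X,e_j)$ in $C[0,\infty)$ for every $j$;
\item[(b)] $X^n_t\to X_t$ a.e.\ on $(0,1)$ for every $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:qv} and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:fourth}
\E(M^n_t-M^n_s,h)^4\le c\,\|h\|^4(t-s)^2
\end{equation}
with an absolute constant $c$. The drifts and initial values in~\eqref{eq:tilde} are bounded, so Kolmogorov's criterion shows that $((\tilde X^n,e_j))_{j\ge1}$ is tight in $C[0,\infty)^{\N}$. By the theorems of Prokhorov and Skorohod we may assume that it converges a.s.\ along a subsequence to some $(x_j)_{j\ge1}$.

Doob's inequality and (P2) give
\[
\sum_j\E\sup_{t\le T}(\tilde X^n_t,e_j)^2\le3\|g\|^2+12\,\E\int_0^T\#X^n_t\,dt+3T^2\|\xi\|^2,
\]
which is bounded in $n$ by Proposition~\ref{prop:est}. By Fatou's lemma, $\E\sum_j\sup_{t\le T}x_j(t)^2<\infty$. Hence the series $X_t=\sum_jx_j(t)e_j$ converges in $L_2$ locally uniformly in $t$, a.s. It defines a continuous square-integrable process with $X_0=g$ that satisfies (a).

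By (a), the average of $X_t^n$ over any dyadic interval converges to that of $X_t$. So the dyadic averages of $X_t$ are ordered, and $X_t\in\Li$. Finally, $X^n_t(u)$ lies between the averages of $X^n_t$ over any dyadic interval to the left of $u$ and any dyadic interval to its right. Let $n\to\infty$ and then let both intervals approach $u$. This gives $X^n_t(u)\to X_t(u)$ at every continuity point $u$ of $X_t$, which proves (b).
\end{proof}

\section{Construction of CFWD}\label{sec:constr}

\subsection{Identification of the limit (proof of Theorem~\ref{thm:sde}~(i))}

\begin{lemma}\label{lem:cont}
Let $\eps>0$, and let $f_n\in\Gamma_\eps$ converge a.e.\ to $f\in\Li$. Then $\pr_{f_n}h\to\pr_fh$ in $L_2$ for every bounded $h$.
\end{lemma}

\begin{proof}
Let $u,v\in(0,1)$ be points of convergence. Since $|f_n(u)-f_n(v)|\notin(0,\eps)$, the same holds for $f$, and
\[
\I_{\{f_n(u)=f_n(v)\}}\to\I_{\{f(u)=f(v)\}}.
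\]
By right-continuity, $m_f(u)$ and all $m_{f_n}(u)$ are positive. Integration in $v$ gives $m_{f_n}(u)\to m_f(u)$ and $\int_{\pi_{f_n}(u)}h\to\int_{\pi_f(u)}h$. By (P1), $\pr_{f_n}h\to\pr_fh$ a.e., and these functions are bounded by $\sup|h|$.
\end{proof}

Let $X$ be the process from Proposition~\ref{prop:tight}, and let $M$ be as in Definition~\ref{def:weak}. Fix a finite linear combination $h$ of Haar functions and put
\[
d^n_t=\|\pr_{X^n_t}h-\pr_{X_t}h\|\le2\|h\|.
\]
Apply Lemma~\ref{lem:cont} along those $n$ for which $X^n_t\in\Gamma_\eps$. By Proposition~\ref{prop:tight}~(b), we get $d^n_t\I_{\{X^n_t\in\Gamma_\eps\}}\to0$ a.s.\ for each $t$. Bounded convergence and Proposition~\ref{prop:est} give $\limsup_n\E\int_0^Td^n_t\,dt\le2\|h\|C\eps$. As $\eps$ is arbitrary,
\[
\E\int_0^T\|\pr_{X^n_t}h-\pr_{X_t}h\|\,dt\to0.
\]
Consequently, for each $t$, in probability,
\begin{gather*}
(M^n_t,h)=(\tilde X^n_t-g_n-t\xi_n,h)+\int_0^t(\xi_n,\pr_{X^n_s}h)\,ds\ \to\ (M_t,h),\\
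(M^n_t,h)^2-\int_0^t\|\pr_{X^n_s}h\|^2ds\ \to\ (M_t,h)^2-\int_0^t\|\pr_{X_s}h\|^2ds.
\end{gather*}
Let $N^n_t\to N_t$ stand for either of these two lines. Each $N^n$ is a martingale, and by~\eqref{eq:fourth} the variables $N^n_t$, $n\ge1$, are uniformly integrable. Let $s<t$, and let $\Phi$ be a bounded continuous function of the Haar coordinates on $[0,s]$. By Proposition~\ref{prop:tight}~(a),
\[
\E\big[(N_t-N_s)\Phi(X)\big]=\lim_n\E\big[(N^n_t-N^n_s)\Phi(\tilde X^n)\big]=0.
\]
Thus $N$ is a martingale in the filtration of $X$ and, being continuous, also in $(\F^X_t)$. Since $\E\|M_t\|^2<\infty$, the variable $N_t\in L_1(\Omega)$ depends continuously on $h\in L_2$. The conclusion therefore extends to all $h\in L_2$, and $X$ is a weak solution. \qed

\subsection{CFWD as a family of semimartingales}\label{sub:particles}

In this subsection and the next, $g$ and $\xi$ are bounded and $X$ is an arbitrary weak solution. We put $X(u,t)=X_t(u)$. This family generates the same filtration as $X$. By (P2),
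\[
\E\int_0^T\#X_t\,dt=\sum_j\E(M_T,e_j)^2=\E\|M_T\|^2<\infty.
\]
So almost surely $X_t$ is a step function for almost all $t$. At such times $k^u_t:=k^u_{X_t}$ is defined for every $u\in[0,1]$, and
\begin{equation}\label{eq:kk}
(k^u_t,k^v_t)=\frac{\I_{\{X(u,t)=X(v,t)\}}}{m_X(u,t)}.
\end{equation}
Fix $T>0$. We shall work with the $\Li$-valued process
\begin{equation}\label{eq:S}
S_t:=X_t+(T-t)\xi=g+T\xi+M_t-\int_0^t\pr_{X_s}\xi\,ds,\qquad t\in[0,T],
\end{equation}
and write $S(u,t)=S_t(u)$.

\begin{proposition}\label{prop:R}
For each $u\in[0,1]$, the process $X(u,\cdot)$ is a.s.\ finite and continuous, and $(R1)$--$(R4)$ hold.
\end{proposition}

\begin{proof}
Properties $(R1)$ and $(R2)$ are clear. For small $\eps>0$ let $h^u_\eps=\eps^{-1}\I_{[u,u+\eps)}$ if $u<1$, and $h^1_\eps=\eps^{-1}\I_{(1-\eps,1)}$. For $f\in\Li$, the average $(f,h^u_\eps)$ tends monotonically to $f(u)$ as $\eps\downarrow0$. By (P1), for almost all $t$,
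\begin{equation}\label{eq:eventually}
\pr_{X_t}h^u_\eps=k^u_t\quad\text{for all sufficiently small }\eps.
\end{equation}

Let $h=\pm(h^u_\eps-h^u_{\eps'})$, with the sign chosen so that $(f,h)\ge0$ for all $f\in\Li$. By~\eqref{eq:S} and (P1), $(S_t,h)$ is a non-negative supermartingale. Its initial value $(g+T\xi,h)$ tends to $0$ as $\eps,\eps'\to0$. By (M1), the processes $(S,h^u_\eps)$ converge uniformly on $[0,T]$ in probability. Their limit is $S(u,\cdot)$, so $X(u,\cdot)$ is a.s.\ finite and continuous.

By~\eqref{eq:eventually} and the boundedness of $\xi$, the drift $\int_0^t(\pr_{X_s}\xi,h^u_\eps)ds$ converges to $\int_0^t(k^u_s,\xi)ds$ uniformly on $[0,T]$. Therefore
\begin{equation}\label{eq:ucp}
(M,h^u_\eps)\to M^X(u,\cdot)\quad\text{uniformly on $[0,T]$ in probability},
\end{equation}
and $M^X(u,\cdot)$ is a continuous local martingale by (M2). If $0<u<1$, monotonicity gives $|X(u,t)|\le\|X_t\|/\sqrt{u\wedge(1-u)}$, and $\E\sup_{t\le T}\|X_t\|^2<\infty$ by Doob's inequality. So $\E\sup_{t\le T}M^X(u,t)^2<\infty$, which completes $(R3)$.

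By~\eqref{eq:ucp} and (M2), as $\eps,\eps'\to0$,
\[
\int_0^T\|\pr_{X_s}h^u_\eps-\pr_{X_s}h^u_{\eps'}\|^2ds=[(M,h^u_\eps-h^u_{\eps'})]_T\to0
\]
in probability. Thus $s\mapsto\pr_{X_s}h^u_\eps$ converges in $L_2([0,T],L_2)$ in probability, and by~\eqref{eq:eventually} the limit is $s\mapsto k^u_s$. Using (M2) once more, for $t\le T$,
\[
[M^X(u,\cdot),M^X(v,\cdot)]_t=\lim_{\eps\to0}\int_0^t(\pr_{X_s}h^u_\eps,\pr_{X_s}h^v_\eps)\,ds=\int_0^t(k^u_s,k^v_s)\,ds.
\]
By~\eqref{eq:kk}, this is $(R4)$.
\end{proof}

\begin{remark}
Under the H\"older assumption, \cite{K23} also notes that $M^X(0,\cdot)$ and $M^X(1,\cdot)$ are square-integrable. This follows from Lemma~\ref{lem:gap} applied to $Z=X(r,\cdot)-X(0,\cdot)$ with $\theta=\sqrt r$ and $a=F(r)-F(0)$, where $F=g+T\xi$. Indeed, $m_X(0,t)<r$ implies $Z_t>0$, which in turn implies $m_X(0,t)\le r$. Since $1/m=1+\int_0^1r^{-2}\I_{\{m<r\}}dr$ for $m\in(0,1]$,
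\[
\E[M^X(0,\cdot)]_T\le T+(6+T)\int_0^1r^{-3/2}\big(F(r)-F(0)\big)\,dr.
\]
This is finite if $g$ and $\xi$ are $(\frac12+\eps)$-H\"older continuous near $0$. The case $u=1$ is symmetric.
\end{remark}

\subsection{Regularity in the label (proof of Theorem~\ref{thm:sde}~(iii))}\label{sub:skorohod}

We show that almost surely the paths $S(u,\cdot)$, $u\in[0,1]$, are equicontinuous on $[0,T]$. By Proposition~\ref{prop:R}, we may assume that they are continuous for all dyadic $u$.

For an interval $I=(a,b]$ with dyadic ends let $Z^I=S(b,\cdot)-S(a,\cdot)$. This is a non-negative continuous semimartingale, and its finite variation part $-\int_0^t(k^b_s-k^a_s,\xi)ds$ is non-increasing. If $J=(c,d]$ and $b\le c$, then
\[
d[Z^I,Z^J]_t=(k^b_t-k^a_t,\,k^d_t-k^c_t)\,dt\le0.
\]
Indeed, the inner product vanishes unless $X(a,t)<X(b,t)$ and $X(c,t)<X(d,t)$, and in that case it equals $-(k^b_t,k^c_t)$ by~\eqref{eq:kk}. By It\^o's formula, $Z^IZ^J$ is a non-negative local supermartingale.

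For $l>n$ put
\[
R^{n,l}_t=\sum_{I<J}Z^I_tZ^J_t.
\]
The sum runs over pairs of dyadic intervals of length $2^{-l}$, with $I$ to the left of $J$, that lie in a common dyadic interval of length $2^{-n}$. This is a non-negative local supermartingale. It increases with $l$, because $Z^I$ is non-negative and additive in $I$. Let $\mu$ be the finite Stieltjes measure of $g+T\xi$. Then
\[
R^{n,l}_0\le c_n:=(\mu\otimes\mu)\{(u,v):\ 0<v-u<2^{-n}\}.
\]
These sets decrease to the empty set, so $c_n\to0$, whether or not $\mu$ has atoms. By (M1) and monotonicity in $l$,
\[
\p\Big\{\sup_{l>n}\sup_{t\le T}R^{n,l}_t>\eta^2\Big\}\le c_n/\eta^2.
\]
Hence, almost surely, for every $\eta>0$ there is an $n$ such that $R^{n,l}_t\le\eta^2$ for all $l>n$ and $t\le T$.

Fix such $\eta$ and $n$. Let $u$ be a dyadic point inside a dyadic interval $(a,b]$ of length $2^{-n}$. For large $l$ we have $Z_t^{(a,u]}Z_t^{(u,b]}\le R^{n,l}_t\le\eta^2$. So at each time $t$, the value $S(u,t)$ is within $\eta$ of $S(a,t)$ or of $S(b,t)$. Choose $\delta>0$ such that the finitely many paths $S(i2^{-n},\cdot)$ oscillate by at most $\eta$ on time intervals of length $\delta$. On such a time interval the range of $S(u,\cdot)$ is covered by two intervals of length $3\eta$. This range is connected, so its length is at most $6\eta$. Thus the paths with dyadic labels are equicontinuous. Every other path is a pointwise limit of these, so the whole family is equicontinuous.

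For each $t$, the function $u\mapsto S(u,t)$ is finite, c\`adl\`ag and continuous at $1$. By equicontinuity, its one-sided limits are uniform in $t\le T$. Hence $S$, and with it $X(u,t)=S(u,t)-(T-t)\xi(u)$, belongs to $D([0,1],C[0,T])$. Taking $T=1,2,\dots$, we see that a.s.\ $u\mapsto X(u,\cdot)$ belongs to $D([0,1],C[0,\infty))$. On the exceptional null set we redefine $X(u,t)=g(u)$. The result is a random element of this space, because its Borel $\sigma$-field is generated by the evaluations \cite[Proposition~3.7.1]{EK86}. \qed

\subsection{Equivalence of the two descriptions (proof of Theorem~\ref{thm:sde}~(ii))}

The function $Y$ is bounded on $[0,1]\times[0,T]$ and continuous in $t$, so $t\mapsto Y(\cdot,t)$ is continuous in $L_2$. Hence a.s.\ $Y(\cdot,t)=X_t$ in $L_2$ for all $t$. By one-sided continuity in $u$, $Y(u,t)=X_t(u)$ for all $u$ and $t$. In particular, $\F^Y_t=\F^X_t$. If $X$ is a weak solution, then $Y$ satisfies $(R1)$--$(R4)$ by Proposition~\ref{prop:R}.

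Conversely, assume $(R1)$--$(R4)$. Then $X_0=g$. By $(R4)$ and Fubini's theorem, a.s.\ $m_Y(u,s)>0$ for almost all $(u,s)$. So (P1) gives $M^Y(\cdot,t)=M_t$ in $L_2$, with $M$ as in Definition~\ref{def:weak}. The function $\gamma_t(u)=(\E M^Y(u,t)^2)^{1/2}$ belongs to $L_2$, since $\|\gamma_t\|^2=\E\|M_t\|^2<\infty$. For $u,v\in(0,1)$, the processes
\[
M^Y(u,t)\qquad\text{and}\qquad M^Y(u,t)M^Y(v,t)-\int_0^t\frac{\I_{\{Y(u,s)=Y(v,s)\}}}{m_Y(u,s)}\,ds
\]
are martingales. By the Cauchy--Schwarz inequality, each of the two terms of the second process has $L_1(\Omega)$-norm at most $\gamma_t(u)\gamma_t(v)$. For $h\in L_2$ we may therefore integrate these martingales against $h(u)\,du$ and $h(u)h(v)\,du\,dv$, respectively. By Fubini's theorem and (P1), the processes
\[
(M_t,h)\qquad\text{and}\qquad (M_t,h)^2-\int_0^t(\pr_{X_s}h,h)\,ds
\]
are martingales. Since $(\pr_{X_s}h,h)=\|\pr_{X_s}h\|^2$, the process $X$ is a weak solution. \qed

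\medskip
This completes the proof of Theorem~\ref{thm:sde}, and hence of Theorem~\ref{thm:particles}.

\appendix
\section{Appendix}

\subsection{The projection operator}

Let $f\in\Li$. There is a non-decreasing function $\psi$ such that $\psi(f(u))$ is the midpoint of the interval $\pi_f(u)$ for each $u\in(0,1)$. A Borel function $h$ that is constant on every cluster therefore equals $h\circ\psi\circ f$. So the $\sigma(f)$-measurable functions are exactly the Borel functions that are constant on every cluster. Only countably many clusters have positive length, and the others are single points. The best $L_2$-approximation of $h$ by such a function replaces $h$ by its mean on each cluster of positive length. This is the formula in (P1).

Averaging over disjoint intervals preserves monotonicity. The map $(f,u)\mapsto f(u)$ is Borel, being a limit of local averages, so the formula also gives the measurability in (P1).

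The sum in (P2) is the dimension of the range of $\pr_f$. This is the number of points in the support of the law of $f$ under $\leb$. By right-continuity every value of $f$ lies in that support, so this number is $\#f$, whether finite or infinite.

\subsection{Local martingales}

A non-negative local supermartingale with non-random initial value is a supermartingale by Fatou's lemma. So (M1) is the usual maximal inequality.

For (M2), it suffices to consider a subsequence that converges uniformly a.s. Then $\sup_i|N^i_t|$ is a continuous adapted process. Let $\tau_c$ be the minimum of $T$ and the first time this process reaches $c$. By bounded convergence, $N$ stopped at $\tau_c$ is a martingale, and
\[
\E[N^i-N]_{\tau_c}=\E(N^i_{\tau_c}-N_{\tau_c})^2\to0.
\]
Since $\p\{\tau_c=T\}\to1$ as $c\to\infty$, (M2) follows.

\end{document}
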